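\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\ee}{\mathrm e}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\DeclareMathOperator{\teich}{Teich}

\title{Sharp Weil--Petersson bounds in shearing coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie bounded the Weil--Petersson distance between two punctured hyperbolic surfaces by a multiple of $\sqrt L$, where $L$ is the total truncated length of a common ideal triangulation. We replace $\sqrt L$ by $\sqrt{|\chi|}\log(L/|\chi|)$. We also find the optimal bound in terms of the $\ell^1$ norm of the shearing coordinates, for all values of that norm. Both estimates are sharp up to universal constants for every topological type.
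\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Distances for the Weil--Petersson (WP) metric on the Teichm\"uller space $\teich_{g,n}$ are usually estimated through a decomposition of the surface. For pants decompositions the basic tool is Wolpert's inequality: pinching a multicurve of total length $\ell$ costs at most $\sqrt{2\pi\ell}$ \cite{Wol03,Wol08}. Its constant does not depend on the topology, which makes it useful in large genus \cite{CP12}.

Suppose that $n\ge1$ and $m=2g-2+n>0$, and let $\T$ be an ideal triangulation, so that $\T$ has $E=3m$ arcs. A surface $X\in\teich_{g,n}$ is determined by its shearing coordinates $s(X)=(s_e(X))_{e\in\T}$. Let $\delta_e(X)$ be the length of the arc $e$ outside the horocycles of length $1/4$, and let $\LL_\T(X)=\sum_e\delta_e(X)$. Abadie \cite[Theorem 3.10 and Corollary 3.12]{Aba26a} proved the following counterparts of Wolpert's inequality:
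\begin{align}
\dwp(Y,Z)&\le 6\sqrt{n+\LL_\T(Y)+\LL_\T(Z)},\label{eq:ab1}\\
\dwp(Y,Z)&\le 21\sqrt{m\bigl(\log(24m)+\|s(Y)\|_1+\|s(Z)\|_1\bigr)}.\label{eq:ab2}
\end{align}
In \eqref{eq:ab2} the $\ell^1$ norm can be replaced by the oscillation norm of Kahn and Markovi\'c, who had earlier estimated the distance when the shears are bounded \cite{KM08}. We determine the optimal form of \eqref{eq:ab1} and \eqref{eq:ab2}. In the statements below, $C$ is a universal constant.

\begin{mainthm}\label{thm:A}
For every ideal triangulation $\T$ and all $Y,Z\in\teich_{g,n}$,
\[
\dwp(Y,Z)\le C\sqrt m\,\log\frac{\LL_\T(Y)+\LL_\T(Z)}{m}.
\]
\end{mainthm}

Since $\log x\le\sqrt x$, this implies \eqref{eq:ab1} up to the constant. It is of smaller order as soon as the average truncated length is unbounded. For arcs of length of order $\log m$, which is the situation of \cite{Aba26b}, the bound drops from $\sqrt{m\log m}$ to $\sqrt m\log\log m$.

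For shearing coordinates there are three regimes. Consider the increasing function
\[
\Phi_m(S)=\begin{cases}
S\sqrt{\log(\ee m)},&0\le S\le1,\\
\sqrt{S\log(\ee m/S)},&1\le S\le m,\\
\sqrt m\,\log(\ee S/m),&S\ge m.
\end{cases}
\]

\begin{mainthm}\label{thm:B}
For every ideal triangulation $\T$ and all $Y,Z\in\teich_{g,n}$,
\[
\dwp(Y,Z)\le C\,\Phi_m\bigl(\|s(Y)\|_1+\|s(Z)\|_1\bigr).
\]
\end{mainthm}

In particular, the surfaces whose shears are bounded by $1$ form a set of diameter $O(\sqrt m)$, whatever their oscillation. For this set \eqref{eq:ab2} gives $O(m)$. Neither theorem can be improved. Let $X_\T$ be the surface whose shears along $\T$ all vanish.

\begin{mainthm}\label{thm:C}
Let $(g,n)\ne(0,3)$.
\begin{enumerate}
\item There is a triangulation $\T$ such that, for every $S>0$, some $X\in\teich_{g,n}$ satisfies $\|s(X)\|_1\le S$ and $\dwp(X,X_\T)\ge C^{-1}\Phi_m(S)$.
\item There is a triangulation $\T$ such that, for every $L\ge Cm\log(24m/n)$, some $Y,Z\in\teich_{g,n}$ satisfy $\LL_\T(Y)+\LL_\T(Z)\le L$ and $\dwp(Y,Z)\ge C^{-1}\sqrt m\log(L/m)$.
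\end{enumerate}
\end{mainthm}

Every triangulation has $\LL_\T\ge6m\log(24m/n)$, so (2) covers all possible values of $L$, up to a constant factor at the lower end. Taking $S=1$ in (1) shows that the literal analogue of Wolpert's inequality, $\dwp(X,X_\T)\le C\sqrt{\|s(X)\|_1}$, is false.

The upper bounds come from an estimate which weighs the arcs individually. Let $s_1^*\ge\dots\ge s_E^*$ be the numbers $|s_e|$ in decreasing order, and put
\[
N(s)=\sum_{e\in\T}\min(1,|s_e|),\qquad
\Lambda(s)=\sum_{j=1}^E\frac{\log(1+s_j^*)}{\sqrt j}.
\]

\begin{mainthm}\label{thm:D}
For every $X\in\teich_{g,n}$, with $s=s(X)$,
\[
\dwp(X,X_\T)\le C\Bigl(\Lambda(s)+\sqrt{N(s)\log\bigl(\ee E/N(s)\bigr)}\Bigr).
\]
\end{mainthm}

We do not compute $C$, so the explicit constant in \eqref{eq:ab1} remains useful when $\LL_\T$ is comparable to $m$. We also do not claim that the lower bounds hold for every triangulation.

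\subsection*{Outline of the proof}
We allow the shears around a puncture to have nonzero sum, and we attach a half-infinite cylinder to the resulting geodesic boundary. Dividing all shears by $\ee^u$ then costs at most $2u\sqrt E$. We divide until $N(s)$ is a small fraction of $E$, and the decrease of $\Lambda$ pays for this step.

Next we choose $O(N(s))$ arcs such that the shears have small total variation between any two consecutive ones around a puncture. We pinch the boundary of the subsurface filled by these arcs. Outside the subsurface the shears are small, and a quasiconformal estimate applies. The subsurface carries a spiralling triangulation with at most $E/16$ arcs and controlled shears, so we can argue by induction.

The lower bounds use pseudo-Anosov maps on many disjoint subsurfaces when $S\gg m$, and the Bers embedding otherwise.

Several ingredients come from earlier work. Dividing the shears is a motion along a stretch line of Thurston \cite{Thu86}. The WP norm is known to be bounded by a multiple of Thurston's norm, with a constant depending on the topology \cite[Theorem 1.17]{HOPP}. WP lengths of grafting rays are estimated in \cite{Aba26b}, and long cylinders are treated as in \cite[Lemma 3.2]{Aba26a}. Our estimate for small shears builds on \cite[Section 2]{KM08}. Recursive pinching was used by Cavendish and Parlier to bound the diameter of moduli space \cite{CP12}.

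\section{Set up}

Throughout, $\Sigma$ is an oriented punctured surface with an ideal triangulation $\T$, which has $E$ arcs and $2E$ corners. In Sections 2--4 the surface may be disconnected. Then $\teich(\Sigma)$ is the product over its components, with the product metric. The notations $\lesssim$, $\gtrsim$ and $O(\cdot)$ involve universal constants unless we say otherwise.

\subsection{Weil--Petersson distance}
The WP norm of the tangent vector at $X$ given by a Beltrami differential $\mu$ is the supremum of $|\int_X\mu\varphi|/\|\varphi\|_2$ over the integrable holomorphic quadratic differentials $\varphi\neq0$. Here $\|\varphi\|_2^2=\int_X|\varphi|^2\rho^{-2}$, and $\rho$ is the hyperbolic density. Hence
\begin{equation}\label{eq:L2}
\|[\mu]\|_{\mathrm{WP}}^2\le\int_X|\mu|^2\,dA,
\end{equation}
with equality for harmonic $\mu$. In particular, two surfaces related by a quasiconformal map with $\|\mu\|_\infty\le1/2$ are at distance $O(\sqrt E)$ \cite{Lin74}.

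\subsection{The augmented Teichm\"uller space}
The WP completion contains a stratum $\teich(\Sigma\smallsetminus\Gamma)$ of noded surfaces for each multicurve $\Gamma$. We use two facts from \cite[Section 3, Theorems 2 and 13]{Wol03}. First, each stratum with its product WP distance is isometrically embedded. Second, if the nodes of a fixed noded surface are opened by plumbing $zw=t$ in fixed local coordinates, then the resulting surfaces converge to it as the parameters tend to $0$.

\subsection{Shearing coordinates}
For any $s\in\R^\T$, glue ideal triangles with shears $s$ and let $M(s)$ be the metric completion. Let $c$ be a puncture, and let $e_k$, $k\in\mathbb Z/v(c)\mathbb Z$, be the ends of arcs at $c$ in cyclic order. The triangles around $c$ develop to triangles $(x_k,x_{k+1},\infty)$ in the upper half-plane $\Hh$, whose widths $\lambda_k=x_{k+1}-x_k$ satisfy
\[
\log(\lambda_k/\lambda_{k-1})=s_{e_k}.
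\]
We call this the \emph{chart at $c$}, and we normalize it by $\lambda_0=1$. The shear points on the vertical sides of the $k$-th triangle are at height $\lambda_k$. The part of the triangle above this height is a \emph{spike}.

The holonomy around $c$ is an affine map with multiplier $\ee^{\ell_c}$, where $\ell_c=\sum_ks_{e_k}$. The surface $M(s)$ has a cusp at $c$ if $\ell_c=0$, and a boundary geodesic of length $|\ell_c|$ otherwise. We call $s$ \emph{balanced} if all the $\ell_c$ vanish. Balanced vectors give real-analytic coordinates on $\teich(\Sigma)$ \cite{Pen12}.

Let $X(s)\in\teich(\Sigma)$ be the Riemann surface obtained by attaching a half-infinite flat cylinder to each boundary geodesic of $M(s)$. Set
\[
D(s)=\dwp\bigl(X(s),X(0)\bigr),\qquad V_c(s)=\sum_k|s_{e_k}|.
\]
Let $\OO(s)$ be the largest absolute value of a sum of at most $v(c)$ consecutive shears at a puncture $c$. Thus $\OO(s)\le\max_cV_c(s)$.

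When flat cylinders are inserted along disjoint simple closed geodesics of a complete hyperbolic surface, the piecewise hyperbolic and flat metric is at least the hyperbolic metric of the new conformal structure \cite[Section 2]{Tan97}. A hyperbolic funnel is conformally a flat cylinder of height $\pi/2$, so it embeds in a half-infinite cylinder. By the Schwarz lemma, the same comparison therefore holds on $X(s)$ and on its graftings, outside the half-infinite cylinders. We may thus use the piecewise metric in \eqref{eq:L2}.

\subsection{Cusp truncations}
By \cite[Lemmas 2.1 and 2.2]{Aba26a}, we have $|s_e(X)|\le\delta_e(X)$ and $\LL_\T(X)=\sum\log(1/h)$, where $h$ runs over the lengths of the $6m$ segments into which $\T$ cuts the truncating horocycles. These lengths add up to $n/4$, and $n\le3m$. By convexity,
\begin{equation}\label{eq:Lmin}
\LL_\T(X)\ge6m\log(24m/n)\ge6m\log8.
\end{equation}

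\subsection{The function $\Lambda$}
The number $\Lambda(s)$ is the maximum of $\sum_e\iota(e)^{-1/2}\log(1+|s_e|)$ over all injections $\iota$ of the index set into the positive integers. Hence $\Lambda$ is subadditive, and it does not increase when coordinates are deleted. Since $s_j^*\le\|s\|_1/j$, we have
\begin{equation}\label{eq:Lambda}
\Lambda(s)\le\int_0^\infty\log\Bigl(1+\frac{\|s\|_1}{x}\Bigr)\frac{dx}{\sqrt x}=2\pi\sqrt{\|s\|_1}.
\end{equation}
We write $\psi(x)=x\log(\ee E/x)$. This function increases from $0$ to $E$ on $[0,E]$.

\section{Three deformations}

\subsection{Grafting}
Let $\Gamma$ be a union of disjoint simple closed geodesics in the interior of $M(s)$. Cut along $\Gamma$ and attach half-infinite flat cylinders to all boundary components. This gives a point $X(s)^\Gamma$ of the stratum of $\Gamma$.

\begin{lemma}\label{lem:graft}
If $\Gamma$ has total length $\ell$ on $M(s)$, then $\dwp(X(s),X(s)^\Gamma)\le7\sqrt\ell$.
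\end{lemma}

\begin{proof}
Insert flat cylinders of height $\tau\ge0$ along $\Gamma$. This is a continuous path starting at $X(s)$. For large $\tau$ it is a plumbing of $X(s)^\Gamma$, so it converges to that point.

If we lengthen the cylinders uniformly, the velocity is represented by a Beltrami differential of modulus $1/(2\tau)$ on a set of area at most $\ell\tau$. The speed is therefore at most $\frac12\sqrt{\ell/\tau}$.

If we lengthen only their middle halves, the modulus is $1/\tau$. The complete hyperbolic metric of a cylinder of height $\tau$ has density $\frac\pi\tau\csc\frac{\pi y}\tau$. By the Schwarz lemma, the middle halves have total hyperbolic area at most $2\pi\ell/\tau$. The speed is therefore also at most $\sqrt{2\pi\ell/\tau^3}$.

Use the first bound on $(0,1]$ and the second on $[1,\infty)$. The path has length at most $(1+2\sqrt{2\pi})\sqrt\ell$.
\end{proof}

\subsection{Stretching}

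\begin{lemma}\label{lem:stretch}
For $s\in\R^\T$ and $0<t\le1$, we have $\dwp(X(s),X(ts))\le2\sqrt E\log(1/t)$.
\end{lemma}

\begin{proof}
Since $s$ is arbitrary, it suffices to show that $t\mapsto X(ts)$ is differentiable at $t=1$ with speed at most $\sqrt{5E/2}$. Dots denote derivatives at $t=1$.

Thurston's stretch map $f_t$ is an isometry on the part of each triangle outside its spikes. On the spikes, in the charts at a puncture, it is
\[
f_t(x+iy)=h_t(x)+iy^t,
\]
where $h_t$ is piecewise linear and sends the points $x_k$ for $s$ to those for $ts$. Thus $h_t'=\lambda_k^{t-1}$ on $[x_k,x_{k+1}]$. Along each arc, $f_t$ multiplies distances to the shear points by $t$, so the maps on adjacent triangles agree. On the $k$-th spike $|\bar\partial\dot f|=\frac12(1+r)$, where $r=\log(y/\lambda_k)$. Each of the $2E$ spikes therefore contributes
\[
\tfrac14\int_0^\infty(1+r)^2\ee^{-r}\,dr=\tfrac54
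\]
to $\int|\bar\partial\dot f|^2dA$.

The map $f_t$ is not quasiconformal, so we modify it near each puncture. We replace it by $F_t=\theta f_t+(1-\theta)g_t$, where $g_t$ is conformal and has the same equivariance as $f_t$, and $\theta$ is a cutoff. Let $\epsilon>0$ be small. In the next two paragraphs, constants may depend on $s$ but not on $\epsilon$.

Suppose that $\ell_c=0$. Normalize $x_0=0$, and let $P_t$ be the period for $ts$. Take $g_t(z)=(P_t/P_1)z$, and let $\theta$ decrease linearly from $1$ at $y=1/\epsilon$ to $0$ at $y=2/\epsilon$. On the transition annulus, $|\nabla\theta|=\epsilon$ and $|\dot f-\dot g|=O(\epsilon^{-1}\log(1/\epsilon))$.

Suppose that $\ell_c>0$; the case $\ell_c<0$ is its mirror image. Put the finite fixed point of the holonomy at $0$, so that the triangles fill $\{x>0\}$. Take $g_t(z)=i(z/i)^t$. In the coordinate $\log(z/i)$ this is a dilation, so it extends conformally over the flat cylinder. Let $\theta$ increase linearly in $x/y$ from $0$ at $x/y=\epsilon$ to $1$ at $x/y=2\epsilon$. The width of the triangle above $x$ is comparable to $x$, so $\dot h(x)=O(x\log(1/x))$ for small $x$. On the fundamental domain $1\le y\le\ee^{\ell_c}$ of the transition annulus, we get $|\nabla\theta|=O(1/\epsilon)$ and $|\dot f-\dot g|=O(\epsilon\log(1/\epsilon))$.

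In both cases the transition annulus has area $O(\epsilon)$, and $|\bar\partial\dot F|=O(\log(1/\epsilon))$ on it. Beyond the annuli $F_t$ is conformal. On the remaining compact set it is Lipschitz-close to the identity in the charts when $t$ is near $1$. So $F_t\colon X(s)\to X(ts)$ is a quasiconformal homeomorphism with Beltrami coefficient $(t-1)\bar\partial\dot F+o(t-1)$ in $L^\infty$. By \eqref{eq:L2}, the squared speed is at most $5E/2+O(\epsilon\log^2\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\subsection{Small shears}

\begin{lemma}\label{lem:small}
There is a universal $\eta_0\in(0,1]$ with the following properties.
\begin{enumerate}
\item If $\OO(s)\le\eta_0$, there is a quasiconformal map $X(0)\to X(s)$, compatible with the markings, with $\|\mu\|_\infty\lesssim\OO(s)$ and $\|\mu\|_\infty\le1/6$. In particular $D(s)\lesssim\sqrt E$.
\item If $s$ is balanced and $V_c(s)\le\eta_0$ for all $c$, then
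\[
D(s)^2\lesssim\sum_cV_c(s)^2\log(2v(c)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\eta=\OO(s)$. Join the centers of adjacent triangles by geodesic segments. The resulting graph cuts $X(s)$ into punctured discs $\Omega_c$. Work in the chart at $c$, with $x_0=0$ and $v=v(c)$. Parametrize the boundary of $\Omega_c$ by a curve $\beta_s\colon\R\to\Hh$ which passes through the center of the $k$-th triangle at time $k$ and has constant hyperbolic speed between integers.

The curve $\beta_0$ consists of arcs of unit circles, with $|\beta_0'|\lesssim1$ and $\operatorname{Re}\beta_0'\gtrsim1$. We have $\lambda_k=1+O(\eta)$ for $0\le k\le v$. After the change of variable $z\mapsto(z-x_k)/\lambda_k$, the $k$-th arc of $\beta_s$ depends smoothly on a single shear. Hence $\beta_s'=\beta_0'+O(\eta)$ on $[0,v]$.

The holonomy is $z\mapsto\ee^{\ell_c}z+x_v$. Put $\kappa=(\ee^{\ell_c}-1)/x_v=O(\eta/v)$ and
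\[
\zeta=\kappa^{-1}\log(1+\kappa z),
\]
with $\zeta=z$ if $\kappa=0$. In this coordinate the holonomy is a real translation. If $\kappa\ne0$, the boundary geodesic is the line $\operatorname{Im}\zeta=\pi/(2|\kappa|)$, and the flat cylinder is the region above it. So in all cases $\Omega_c$ is the quotient of the region above the curve $b_s=\zeta\circ\beta_s$.

On $\beta_s([0,v])$ we have $|z|\lesssim v$, so $d\zeta/dz=1+O(\eta)$. Therefore $b_s'=b_0'+O(\eta)$ on $[0,v]$, and on $\R$ by periodicity. For small $\eta$, the map
\begin{equation}\label{eq:map}
b_0(u)+iy\longmapsto b_s(u)+iy,\qquad u\in\R,\ y\ge0,
\end{equation}
is an equivariant homeomorphism with differential $\mathrm{Id}+O(\eta)$. These maps agree along the graph, since they rescale each segment linearly. This proves (1).

(2) We bound the speed of $t\mapsto X(ts)$ at a time $t\in[0,1]$. Now $\zeta=z$. For small $\eta_0$, all widths lie in $[1/2,2]$, and the rays $e_k\cap\Omega_c$ start above height $1/2$.

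The maps \eqref{eq:map} give a velocity field $U_c$ in the chart at $c$, and $\mu=\bar\partial U_c$ represents the tangent vector. The $k$-th triangle moves with the holomorphic velocity field
\[
J_k(z)=\dot x_k+(\dot\lambda_k/\lambda_k)(z-x_k).
\]
The difference $U_c-J_k$ is the velocity relative to that triangle. These differences therefore fit together to a continuous vector field on each triangle, whose $\bar\partial$-derivative is $\mu$. Across $e_k$ this field jumps by $\pm(J_k-J_{k-1})=\pm s_{e_k}iy$.

Let $\varphi$ be an integrable holomorphic quadratic differential. It decays exponentially in the charts, while our field grows at most linearly. Stokes' theorem on each triangle gives
\begin{equation}\label{eq:stokes}
\Bigl|\int\mu\varphi\Bigr|\le\frac12\sum_c\sum_k|s_{e_k}|\int_{1/2}^\infty|\varphi(x_k+iy)|\,y\,dy.
\end{equation}
(Compare the formulas for infinitesimal shears in \cite{Wol15}.)

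Let $P\le2v(c)$ be the period at $c$, and write $\varphi=\sum_{j\ge1}a_j\ee^{i\alpha_jz}dz^2$ with $\alpha_j=2\pi j/P$. By Parseval's identity,
\[
I_c^2:=\int_{1/4}^\infty\!\int_0^P|\varphi|^2y^2\,dx\,dy\ge P\sum_j|a_j|^2\frac{\ee^{-\alpha_j/2}}{4\alpha_j^3}.
\]
By the Cauchy--Schwarz inequality, each integral on the right of \eqref{eq:stokes} is at most
\[
\sum_j|a_j|\,\ee^{-\alpha_j/2}\,\frac{1+\alpha_j/2}{\alpha_j^2}
\lesssim I_c\Bigl(\sum_j\frac{\ee^{-\alpha_j/4}}{j}\Bigr)^{1/2}\lesssim I_c\sqrt{\log(2v(c))}.
\]
The horoballs $\{y>2\}$ at the lifts of the cusps are pairwise disjoint, since they lie in disjoint unions of spikes. Their $(\log8)$-neighborhoods $\{y>1/4\}$ therefore have bounded overlap, and $\sum_cI_c^2\lesssim\|\varphi\|_2^2$. Applying the Cauchy--Schwarz inequality to the sum over $c$ in \eqref{eq:stokes} gives the required bound on the speed.
\end{proof}

\section{Cutting and the Weil--Petersson distance}

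\subsection{Pieces and crowns}\label{sec:pieces}
Fix $s\in\R^\T$, and put $N=N(s)$ and $\eta=\eta_0/4$. Go once around each puncture, adding up the numbers $|s_{e_k}|$. Each time the sum reaches or exceeds $\eta$, mark the current end and reset the sum to $0$. Let $K\subset\T$ be the set of arcs with a marked end.

Each mark uses up at least $\eta$ of the sum of $\min(1,|s_e|)$ over all ends, and that sum is $2N$. So $|K|\le2N/\eta$. Moreover, along any run of cyclically consecutive ends of arcs outside $K$, the absolute values of the shears add up to less than $2\eta$.

Cut $\Sigma$ along $K$, and call the components \emph{pieces}. Together they have $2|K|$ sides and $2|K|$ \emph{tips}, a tip being the sector between two consecutive ends of $K$ at a puncture. For a tip $b$, let $n_b$ be its number of corners, and let $V_b<2\eta$ be the sum of $|s_e|$ over the ends in its interior. Set
\[
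\omega_b=\log n_b+V_b,\qquad W=\sum_b\omega_b.
\]
Since $\sum_bn_b\le2E$ and $V_b\le1$, concavity of the logarithm gives
\begin{equation}\label{eq:W}
W\le2\psi(|K|)\le(4/\eta)\,\psi(N).
\end{equation}

A piece with $p$ sides and Euler characteristic $\chi$ has $p-2\chi$ triangles. Call it \emph{large} if $\chi<0$. In a large piece, each boundary cycle of sides is homotopic to a simple closed geodesic in the interior. These geodesics are distinct and disjoint, as one sees by doubling the piece along its sides. Let $\Gamma$ be their union. It divides each large piece into a \emph{core} and some annuli, called \emph{crowns}, each bounded by a component of $\Gamma$ and a cycle of sides.

Let $\Sigma'$ be the complement in $\Sigma$ of the cores. We define an ideal triangulation $\T'$ of $\Sigma'$ as follows. Keep the arcs of $K$ and the arcs inside the pieces which are not large. In each crown, add one arc from each tip, spiralling to the closed geodesic. A piece with $p$ sides contributes at most $p$ triangles, so $\T'$ has
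\begin{equation}\label{eq:Eprime}
E'\le3|K|\le6N/\eta
\end{equation}
arcs. Let $s'\in\R^{\T'}$ be the shears of $\T'$ on $M(s)$.

Up to isotopy, $\Gamma$, $\Sigma'$ and $\T'$ depend only on $K$. We can therefore carry out the construction with the same $K$ on $M(0)$. Let $s^0\in\R^{\T'}$ be the resulting shears. Let $\bar s\in\R^{\T'}$ be equal to $s$ on $\T\cap\T'$ and to $0$ on the new arcs.

\begin{lemma}\label{lem:crown}
We have $\|s'-\bar s\|_1\le5W$ and $\|s^0\|_1\le5W$. The total length of $\Gamma$ is at most $3W$, both on $M(s)$ and on $M(0)$.
\end{lemma}

\begin{proof}
Lift a crown of $M(s)$ to $\Hh$. Its tips $z_j$, $j\in\mathbb Z$, converge monotonically to the two endpoints of the lifted closed geodesic. Write $\omega_j$ for their weights. The new triangles are $(z_j,z_{j+1},\xi)$, where $\xi$ is one of these two endpoints. Let $(z_j,z_{j+1},u)$ be the triangle of $\T$ inside the piece which is adjacent to the side $(z_j,z_{j+1})$.

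By an isometry, possibly reversing orientation, we may assume that $z_j=\infty$, $z_{j+1}=0$ and $u>0$. Then $0<z_{j+2}<\xi<z_{j-1}$. The triangles of $\T$ in the tip $z_j$ have total width $z_{j-1}$. The first has width $u$, and any two widths have ratio at most $\ee^{V_b}$, where $b$ is this tip. Hence
\[
1\le z_{j-1}/u\le\ee^{\omega_j},\qquad 1\le u/z_{j+2}\le\ee^{\omega_{j+1}},
\]
where the second estimate is the first one applied at $z_{j+1}$, after inversion.

Replacing the old triangle by the new one moves the shear point on the side $(0,\infty)$ from $iu$ to $i\xi$. It moves by $|\log(\xi/u)|\le\omega_j+\omega_{j+1}$. Summing over the sides, the shears of the old arcs change by at most $2W$ in total.

The same estimates give $\xi/z_{j-1}\ge\ee^{-\omega_j-\omega_{j+1}}$. By the symmetry which reverses the order of the tips, $(z_{j-1}-\xi)/z_{j-1}\ge\ee^{-\omega_j-\omega_{j-1}}$. The shear on the new arc $(z_j,\xi)$ therefore has absolute value
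\[
\Bigl|\log\frac{z_{j-1}-\xi}{\xi}\Bigr|\le\omega_{j-1}+\omega_j+\omega_{j+1}.
\]
These bounds add up to at most $3W$. The length of a component of $\Gamma$ is the absolute value of the sum of the new shears in its crown. This proves the statements for $M(s)$. On $M(0)$ the same argument applies with the smaller weights $\log n_b$.
\end{proof}

\subsection{Reduction to a smaller surface}

\begin{proposition}\label{prop:reduce}
There is a universal $C_1\ge1$ such that
\begin{gather*}
E'\le C_1N,\qquad \Lambda(s')+\Lambda(s^0)\le\Lambda(s)+C_1\sqrt{\psi(N)},\\
D(s)\le D(s')+D(s^0)+C_1\sqrt E.
\end{gather*}
If $s$ is balanced, the last term can be replaced by $C_1\sqrt{\psi(N)}$.
\end{proposition}

\begin{proof}
The first inequality is \eqref{eq:Eprime}. The second follows from Lemma~\ref{lem:crown}, subadditivity of $\Lambda$, \eqref{eq:Lambda} and \eqref{eq:W}.

Let $R(s)$ be the union of the cores of $M(s)$, with half-infinite cylinders attached to all boundary geodesics. Then
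\[
X(s)^\Gamma=\bigl(X(s'),R(s)\bigr),\qquad X(0)^\Gamma=\bigl(X(s^0),R(0)\bigr).
\]
Lemmas~\ref{lem:graft} and~\ref{lem:crown} give
\begin{equation}\label{eq:split}
D(s)\le14\sqrt{3W}+D(s')+D(s^0)+\dwp\bigl(R(s),R(0)\bigr).
\end{equation}

To bound the last term, double the large pieces along their sides. The double is triangulated and has at most $4E$ corners. Its shear vector $\hat s$ equals $s$ on the interior arcs of the pieces, $-s$ on their mirror images, and $0$ on the sides. Each tip becomes a puncture at which the shears add up to $0$. Thus $\hat s$ is balanced if $s$ is. By the choice of $K$,
\[
V_c(\hat s)\le4\eta=\eta_0\ \text{ for all }c,\qquad V:=\sum_cV_c(\hat s)\le4N.
\]
The surface $M(\hat s)$ contains isometric copies of the large pieces. So $R(s)$ is a union of parts of $X(\hat s)^\Gamma$, and the same holds with $0$ in place of $s$ and $\hat s$. Strata are isometrically embedded products, so Lemma~\ref{lem:graft} applied in the double gives
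\[
\dwp\bigl(R(s),R(0)\bigr)\le14\sqrt{3W}+D(\hat s).
\]
By Lemma~\ref{lem:small}(1), $D(\hat s)\lesssim\sqrt E$. If $s$ is balanced, we use Lemma~\ref{lem:small}(2), the bound $V_c(\hat s)\le1$ and Jensen's inequality to get
\[
D(\hat s)^2\lesssim\sum_cV_c(\hat s)\log(2v(c))\le V\log\frac{8E}{V}\le4\psi(V/4)\le4\psi(N).
\]
We conclude by \eqref{eq:split}, \eqref{eq:W} and $\psi(N)\le E$.
\end{proof}

\begin{theorem}\label{thm:all}
There are universal constants $A,B$ such that every $s\in\R^\T$, balanced or not, satisfies
\[
D(s)\le A\sqrt E+B\Lambda(s).
\]
\end{theorem}

\begin{proof}
Set
\[
\epsilon=\frac1{32C_1},\qquad B=\frac2{\sqrt\epsilon},\qquad A=2(B+1)C_1+4\log\frac2\epsilon.
\]
We argue by induction on $E$, the empty surface being trivial. Let $j_0=\lceil\epsilon E\rceil$, $a=s^*_{j_0}$ and $t=\epsilon/(1+a)$.

The ratio $(1+x)/(1+tx)$ is at least $1$ and increases with $x\ge0$. At $x=a$ it is at least $(1+a)/2$. Since $\sum_{j\le j_0}j^{-1/2}\ge\sqrt{\epsilon E}$, we obtain
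\[
\Lambda(s)-\Lambda(ts)\ge\sqrt{\epsilon E}\,\log\frac{1+a}2.
\]
Lemma~\ref{lem:stretch} then gives
\begin{equation}\label{eq:pay}
\dwp\bigl(X(s),X(ts)\bigr)\le B\bigl(\Lambda(s)-\Lambda(ts)\bigr)+2\sqrt E\log\frac2\epsilon.
\end{equation}

Next, $N(ts)\le(j_0-1)+Eta\le2\epsilon E$. So Proposition~\ref{prop:reduce}, applied to $ts$, produces a triangulation with $E'\le E/16$ arcs. The induction hypothesis applies to its two shear vectors, and yields
\[
D(ts)\le2A\sqrt{E/16}+B\bigl(\Lambda(ts)+C_1\sqrt E\bigr)+C_1\sqrt E.
\]
Adding \eqref{eq:pay}, we find
\[
D(s)\le B\Lambda(s)+\Bigl(\frac A2+(B+1)C_1+2\log\frac2\epsilon\Bigr)\sqrt E=B\Lambda(s)+A\sqrt E.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The vector $s$ is balanced. Apply Proposition~\ref{prop:reduce} to $s$, and then Theorem~\ref{thm:all} to $s'$ and $s^0$:
\[
D(s)\le2A\sqrt{C_1N}+B\Lambda(s)+(B+1)C_1\sqrt{\psi(N)}.
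\]
It remains to note that $N\le\psi(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the triangle inequality, it suffices to prove that $D(s)\lesssim\Phi_m(S)$ for balanced $s$ with $\|s\|_1\le S$.

If $1\le S\le m$, then $\psi(N(s))\le\psi(S)\lesssim S\log(\ee m/S)$ and $\Lambda(s)\le2\pi\sqrt S$. Theorem~\ref{thm:D} gives the bound.

If $S\ge m$, we use $\psi\le E$ and
\[
\Lambda(s)\le\sum_{j=1}^E\frac{\log(1+S/E)+\log(E/j)}{\sqrt j}\le2\sqrt E\log(1+S/E)+4\sqrt E.
\]

If $S\le\eta_0/2$, then $\sum_cV_c(s)\le2S\le\eta_0$, and Lemma~\ref{lem:small}(2) gives $D(s)\lesssim S\sqrt{\log(4E)}$. Finally, the range $\eta_0/2\le S\le1$ follows from the case $S=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $L=\LL_\T(Y)+\LL_\T(Z)$. Then $\|s(Y)\|_1+\|s(Z)\|_1\le L$, and $L\ge\ee m$ by \eqref{eq:Lmin}. Apply Theorem~\ref{thm:B} and note that $\Phi_m(L)\le2\sqrt m\log(L/m)$.
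\end{proof}

\section{Sharpness}

A \emph{block} is a triangulated piece with one side and one tip, which is either a torus with one boundary component or a disc with three punctures. We fix one triangulation of each kind. The core of a block is a one-holed torus or a four-holed sphere. For each kind, we also fix a homeomorphism supported in the core, pseudo-Anosov there and fixing the punctures.

For large $m$ we define a \emph{necklace} triangulation. Take $g$ toral blocks, $\lfloor(n-1)/3\rfloor$ planar blocks and at most two once-punctured monogons, with $n-1$ interior punctures in all. Glue them to the sides $a_1,a_2,\dots$ of a triangulated polygon. The vertices of the polygon become a single puncture $c$, and the surface has type $(g,n)$. There are $p\ge(m-1)/3$ blocks. Around $c$, only ends of arcs inside the piece glued to $a_j$ lie between the two ends of $a_j$. Consecutive sides are separated by at least one corner of the polygon.

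\subsection{Large shears}

\begin{lemma}\label{lem:pA}
There is a universal $C_2\ge2$ with the following property. If $\T$ contains $p$ blocks with disjoint interiors, then for every integer $k\ge1$ there is a surface $X_k$ with
\[
\dwp(X_\T,X_k)\gtrsim k\sqrt p,\qquad\|s(X_k)\|_1\le C_2^km,\qquad\LL_\T(X_k)\le\LL_\T(X_\T)+C_2^km.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the product of the chosen homeomorphisms of the blocks, and let $X_k=\phi^kX_\T$. The stable translation length $\tau(\phi)=\lim_k\dwp(x,\phi^kx)/k$ does not depend on the point $x$ of the WP completion. By subadditivity, $\dwp(X_\T,X_k)\ge k\tau(\phi)$. A pseudo-Anosov map has an invariant WP geodesic, and hence positive stable translation length \cite{DW03}. Choosing $x$ in the stratum where the boundaries of the cores are pinched, we get $\tau(\phi)\gtrsim\sqrt p$.

For the other bounds we use Penner's $\lambda$-lengths \cite{Pen12}. Decorate $X_\T$ with a horocycle of length $v(c)$ at each puncture $c$. All $\lambda$-lengths of $\T$ then equal $1$. The triangulation $\phi^{-k}\T$ is obtained from $\T$ by $O(k)$ flips in each block, because the flip graph of a block is connected \cite{Hat91}.

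By the Ptolemy relation, a flip multiplies by at most $4$ the maximum of $1$ and the absolute values of the logarithms of the $\lambda$-lengths in the block. So the $\lambda$-lengths $l_e$ of $\T$ on $X_k$ satisfy $|\log l_e|\le\ee^{O(k)}$. Each shear is a signed sum of four such logarithms, and $\delta_e(X_k)=\delta_e(X_\T)+2\log l_e$.
\end{proof}

\subsection{Small shears}
The next lemma rests on the fact that the Bers embedding is Lipschitz from the WP metric to the $L^2$ norm; see Bridgeman and Tee \cite[Theorem 6.5]{BT25}. We include a proof with a cruder constant.

\begin{lemma}\label{lem:bers}
Suppose that a quasiconformal map $X_0\to X$, compatible with the markings, has Beltrami coefficient $\mu$ with $\|\mu\|_\infty\le1/6$. Then it is homotopic to a map whose coefficient $\nu$ satisfies
\[
\|\nu\|_\infty\le3\|\mu\|_\infty,\qquad\int_{X_0}|\nu|^2dA\lesssim\dwp(X_0,X)^2.
\]
\end{lemma}

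\begin{proof}
Let $\beta$ be the Bers embedding based at $X_0$, with values in quadratic differentials on the lower half-plane. The K\"uhnau--Lehto inequality states that $y^2|\beta(X)|\le\frac32\|\mu\|_\infty$. By the Ahlfors--Weill theorem, $X$ is then represented by $\nu(z)=-2y^2\beta(X)(\bar z)$; see \cite[Chapter II]{Leh87} for both results. As $\beta(X_0)=0$, it suffices to show that $d\beta$ is bounded from the WP norm to the $L^2$ norm at every point.

Represent the point by a quasi-Fuchsian group with domains $\Omega,\Omega^*$ and with $\infty$ in its limit set. Here $\Omega^*$ covers the mirror image of $X_0$. Let $\rho,\rho^*$ be the hyperbolic densities. For a harmonic Beltrami differential $\sigma$ on $\Omega$, the differential $d\beta(\sigma)$, transported to $\Omega^*$, is
\[
\varphi(z)=-\frac6\pi\int_\Omega\frac{\sigma(w)}{(w-z)^4}\,d^2w.
\]
By Koebe's theorem, $\operatorname{dist}(z,\Omega)\ge1/(2\rho^*(z))$. Hence $\int_\Omega|w-z|^{-4}d^2w\le4\pi\rho^*(z)^2$, and the same holds with the domains exchanged.

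Let $F,F^*$ be fundamental domains. The measure $|w-z|^{-4}d^2w\,d^2z$ is M\"obius invariant. The Cauchy--Schwarz inequality and unfolding give
\[
\int_{F^*}\frac{|\varphi|^2}{(\rho^*)^2}\le\frac{144}\pi\int_F|\sigma(w)|^2\int_{\Omega^*}\frac{d^2z}{|w-z|^4}\,d^2w\le576\int_F|\sigma|^2\rho^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:jumps}
There are a universal $t_0\in(0,1/2]$ and a universal integer $q_0\ge2$ with the following property. Let $\T$ be a necklace with $p$ blocks. Let $k\ge2$ be even, let $q\ge q_0$ be an integer with $kq\le p$, and let $0<t\le t_0$. Let $s$ be alternately $t$ and $-t$ on $a_q,a_{2q},\dots,a_{kq}$, and $0$ on all other arcs. Then $s$ is balanced, $\|s\|_1=kt$, and
\[
D(s)\gtrsim t\sqrt{k\log q}.
\]
\end{lemma}

\begin{proof}
The vector $s$ is balanced because $k$ is even, and $\OO(s)=2t$. Lemmas~\ref{lem:small}(1) and~\ref{lem:bers} give a map $X_\T\to X(s)$ whose coefficient satisfies $\|\nu\|_\infty\lesssim t$ and $\int|\nu|^2dA\lesssim D(s)^2$. In the charts at $c$, the boundary extension $h$ of its lift fixes $\infty$ and sends each integer $j$ to $x_j$.

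Let $j$ be the position of the first end of one of the $k$ chosen sides. The $q$ widths before $x_j$ are equal. The $q$ widths after $x_j$ differ from them by factors $\ee^{\pm t}$ or $\ee^{\pm2t}$, all with the same sign. For each integer $1\le r\le q$, we therefore have
\begin{equation}\label{eq:ratio}
t\le\Bigl|\log\frac{h(j+r)-h(j)}{h(j)-h(j-r)}\Bigr|
\lesssim\int_\Hh\frac{|\nu(j+rz)|}{|z|\,|z^2-1|}\,d^2z+\|\nu\|_\infty^2.
\end{equation}
To justify the second inequality, extend $\nu$ by reflection and replace it by $\tau\nu$. The logarithm is a holomorphic function of $\tau$, universally bounded for $|\tau|\le1/(2\|\nu\|_\infty)$. It vanishes at $0$, and its derivative there is bounded by a multiple of the integral, by Ahlfors' variational formula \cite[Chapter V]{Ahl66}.

The kernel in \eqref{eq:ratio} is integrable and $\|\nu\|_\infty\lesssim t$. So we can choose $t_0$ and an integer $R\ge2$ such that the quadratic term and the integral outside
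\[
\mathcal B=\{z\in\Hh:|z|\le R,\ \operatorname{Im}z\ge1/R\}
\]
together account for at most $t/2$. By the Cauchy--Schwarz inequality,
\[
\int_{j+r\mathcal B}|\nu|^2dA\gtrsim t^2.
\]
Now take $r=R^3,R^6,\dots$, subject to $rR<q/2$. For $q\ge q_0$ there are $\gtrsim\log q$ such values. The $k$ positions $j$ are at least $q$ apart modulo $v(c)$. Hence all the sets $j+r\mathcal B$ are disjoint in the quotient of $\{y>1\}$ by $z\mapsto z+v(c)$, and this quotient embeds in $X_\T$. Summing over them gives $D(s)^2\gtrsim t^2k\log q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Fix $m_0$ such that, for $m\ge m_0$, necklaces have $p\ge\max(2q_0,m/4)$ blocks.

There are finitely many types with $m<m_0$. For each of them, fix any triangulation and a pseudo-Anosov map which fixes the punctures. The proof of Lemma~\ref{lem:pA} gives (2), and gives (1) for large $S$. For bounded $S$, statement (1) holds because the shears are smooth coordinates on a space of positive dimension. From now on let $m\ge m_0$.

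(1) Let $\T$ be a necklace. If $S\le1$, apply Lemma~\ref{lem:jumps} with $k=2$, $q=\lfloor p/2\rfloor$ and $t=t_0S$.

If $1\le S\le m$, let $k$ be the largest even integer not exceeding $\min(2S,p/q_0)$, and take $q=\lfloor p/k\rfloor$ and $t=t_0$. Then $kt\le S$, $k\gtrsim S$ and $q\ge\max(q_0,p/(4S))$. So $\log q\gtrsim\log(\ee m/S)$, and Lemma~\ref{lem:jumps} gives the bound.

The case $S=m$ also covers $m\le S\le C_2m$. For $S\ge C_2m$, apply Lemma~\ref{lem:pA} with the largest $k$ such that $C_2^km\le S$.

(2) We need a triangulation with $\gtrsim m$ blocks and $v(c)\lesssim m/n$ for all $c$. If $n\le5$, a necklace will do.

If $n\ge6$, double a polygon with $n-3\lfloor n/6\rfloor\ge n/2$ vertices, triangulated in a zigzag. This gives a triangulated sphere with valences at most $6$. To insert a block at an arc, replace the arc by a triangle with two sides parallel to it and a loop as its third side, and fill the loop with the block. Insert $g$ toral blocks and $\lfloor n/6\rfloor$ planar blocks, distributed evenly among the original arcs. Each arc receives $O(m/n)$ blocks, so the triangulation has the required properties.

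It follows that
\[
\LL_\T(X_\T)=\sum_cv(c)\log(4v(c))\lesssim m\log(24m/n).
\]
If $C$ is large enough and $L\ge Cm\log(24m/n)$, then $2\LL_\T(X_\T)\le L/2$ and $C_2m\le L/2$. Apply Lemma~\ref{lem:pA} with the largest $k$ such that $C_2^km\le L/2$. Then $k\gtrsim\log(L/m)$, and we take $Y=X_\T$ and $Z=X_k$.\qed

\end{document}
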